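\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Gray codes for multiset permutations with arbitrary transposition trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a graph on the positions $1,\ldots,n$ of a string.
We ask whether all permutations of a multiset can be listed so that each step swaps the symbols at the two ends of an edge of~$T$.
If all symbols are distinct, then every tree~$T$ works, by classical results of Kompel'maher and Liskovec, Slater, and Tchuente.
With repeated symbols, the path fails for parity reasons, and already the star leads to the middle levels problem.
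We prove that there is an absolute constant~$C$ such that \emph{every} connected graph~$T$ with a vertex of degree at least three works for \emph{every} multiset in which no symbol occurs more than $n/C$ times.
If some symbol is repeated, then the first and last string of the listing can be prescribed arbitrarily.
The bound on the frequencies is best possible up to the value of~$C$.
Together with Stachowiak's theorem on adjacent transpositions, this determines all trees that generate such a multiset.
It also shows that for $k\geq C$ equally frequent symbols, the conjecture of Shen and Williams on star transpositions holds with the star replaced by any tree other than the path.
For graphs~$T$ of small maximum degree we prove a stronger theorem, which allows a single symbol to fill most of the positions.
\end{abstract}

\keywords{Gray code, multiset permutation, transposition tree, Hamilton cycle}

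\maketitle

\section{Introduction}

A combinatorial Gray code lists all objects of a class so that consecutive objects differ by a small change; see~\cite{Knu,Survey}.
For strings, the most basic change is a transposition of two entries.
The pairs of positions that may be transposed form a graph~$T$ on $[n]:=\{1,\ldots,n\}$, the \emph{transposition graph}.
This paper is about the question of which transposition graphs suffice to generate all permutations of a multiset.

\subsection{Permutation generation}

When the $n$ symbols are distinct, the answer has long been known.
The Steinhaus--Johnson--Trotter algorithm uses a path as its transposition graph, and Ehrlich's algorithm uses a star; see~\cite{Knu}.
Kompel'maher and Liskovec~\cite{KL} and Slater~\cite{Sla} showed that any tree will do, so connectivity of~$T$ is the only requirement.
Tchuente strengthened this as follows.
A bipartite graph is \emph{Hamilton-laceable} if any two vertices from different partition classes are joined by a Hamilton path.

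\begin{theorem}[\cite{Tch}]
\label{thm:tch}
For $n\geq 4$ and any tree~$T$ on~$[n]$, the Cayley graph of the symmetric group generated by the transpositions along the edges of~$T$ is Hamilton-laceable.
\end{theorem}

\subsection{Multiset permutations}

Let $\ba=(a_1,\ldots,a_k)$ with $a_1\geq\cdots\geq a_k\geq 1$ and $a_1+\cdots+a_k=n$.
We write $G(T,\ba)$ for the graph whose vertices are the strings of length~$n$ with exactly $a_c$ copies of each symbol $c\in[k]$.
Two strings are adjacent if they differ by a swap of two distinct symbols at the ends of an edge of~$T$.
Gray codes with transposition graph~$T$ are the Hamilton paths of this graph.
We abbreviate $(\alpha,\ldots,\alpha)$ with $k$ entries by~$\alpha^k$.
For $k=2$ the graphs $G(T,\ba)$ are known as token graphs~\cite{Token}.

Once symbols repeat, the shape of~$T$ matters.
Two trees have been studied in depth.

The first is the path.
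The case $k=2$ was settled in~\cite{BW,EHR}, and the general case by Stachowiak.

\begin{theorem}[\cite{Sta}]
\label{thm:sta}
If $T$ is a path and $k\geq 3$, then $G(T,\ba)$ has a Hamilton path if and only if at least two of the~$a_c$ are odd.
\end{theorem}

In the remaining cases the graph is bipartite with classes of different sizes.
Verhoeff~\cite{Ver} recently proved Lehmer's conjecture by constructing a Hamilton cycle on what is left after the surplus vertices are deleted.

The second tree is the star.
Here the case $\ba=(\alpha,\alpha)$ is the middle levels theorem~\cite{Mut,GMN}.
Shen and Williams~\cite{SW} conjectured that $G(T,\alpha^k)$ has a Hamilton cycle for all~$\alpha$ and~$k$ when $T$ is a star.
Gregor, Merino and M\"utze~\cite{GMM} showed that for the star there is no Hamilton cycle if $a_1>n/2$.
They reduced the range $a_1<n/2$ to a conjecture about the boundary case $a_1=n/2$, and they obtained unconditional results for $a_1\leq 4$.

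We are not aware of any result with repeated symbols that applies to trees in general.
Tchuente's induction fixes the symbol at a leaf of~$T$, and after many steps it arrives at subgraphs in which one symbol dominates and which have no Hamilton path.
General theorems on regular expanders, such as those in~\cite{BJ}, do not apply either.
The degrees in $G(T,\ba)$ can range from $k-1$ to $n-1$, and the graph can be very close to bipartite without being bipartite.

\subsection{Our results}

We show that if no symbol is too frequent, then the path is the only tree that can fail.
A graph is \emph{Hamilton-connected} if any two distinct vertices are joined by a Hamilton path.
Such a graph has a Hamilton cycle through every edge.

\begin{theorem}
\label{thm:main}
There is an absolute constant~$C$ with the following property.
If $T$ is a connected graph on~$[n]$ with a vertex of degree at least three, and $2\leq a_1\leq n/C$, then $G(T,\ba)$ is Hamilton-connected.
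\end{theorem}

The star shows that no bound larger than $n/2$ is possible, so the theorem is sharp up to the value of~$C$.
Combining it with Theorems~\ref{thm:tch} and~\ref{thm:sta} gives a complete answer for trees in this range.

\begin{corollary}
\label{cor:trees}
Let $T$ be a tree on~$[n]$ and $a_1\leq n/C$.
Then $G(T,\ba)$ has a Hamilton path if and only if $T$ is not a path or at least two of the~$a_c$ are odd.
Moreover, for all $k\geq C$, all $\alpha\geq 1$, and every tree~$T$ on $\alpha k$ vertices other than the path, $G(T,\alpha^k)$ has a Hamilton cycle.
\end{corollary}

For the star, the last statement is the conjecture of Shen and Williams for $k\geq C$.
Our constant~$C$ is very large and we do not optimize it.
We make no claim about the boundary case $a_1=n/2$ of~\cite{GMM}.

Theorem~\ref{thm:main} follows from two results, which distinguish graphs by their maximum degree~$\Delta(T)$.

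\begin{theorem}
\label{thm:small}
For every $\gamma\in(0,1)$ there is an integer~$C_1$ with the following property.
If $T$ is a connected graph on~$[n]$ with $3\leq\Delta(T)\leq n/C_1$, and if $a_1\geq 2$ and $\sum_{c>C_1}a_c\geq\gamma n$, then $G(T,\ba)$ is Hamilton-connected.
\end{theorem}

\begin{theorem}
\label{thm:large}
For every $\delta\in(0,1)$ there is an integer~$C_2$ with the following property.
If $T$ is a connected graph on~$[n]$ with $\Delta(T)\geq\delta n$, and if $2\leq a_1\leq n/C_2$, then $G(T,\ba)$ is Hamilton-connected.
\end{theorem}

To obtain Theorem~\ref{thm:main}, take $\gamma:=1/2$, $\delta:=1/C_1$ and $C:=\max\{2C_1,C_2\}$.

Theorem~\ref{thm:small} allows one symbol to fill, say, 99\% of the positions, in contrast to the situation for the star.
Its hypothesis cannot be weakened to a constant lower bound on~$k$.
Indeed, fix~$k$, let $T$ be a large complete binary tree, and let $\ba=(n-k+1,1,\ldots,1)$.
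In almost all strings the $k-1$ rare symbols are pairwise non-adjacent in~$T$.
Among these strings, those with an even number of rare symbols in the smaller partition class of~$T$ form an independent set.
It contains a proportion $(1+3^{1-k})/2-o(1)$ of all vertices, so there is no Hamilton path.

\subsection{Proof ideas}

We do not use induction on~$n$.
We partition part of the graph into \emph{cells} of bounded size, each of which can be covered by several paths with prescribed ends.
For Theorem~\ref{thm:small} the cells are hypercubes, obtained by swapping along the edges of a matching of~$T$.
For the path, this partition into hypercubes is the basis of Verhoeff's proof~\cite{Ver}, and the underlying involution goes back to Ruskey~\cite{Rus}.
For Theorem~\ref{thm:large} the cells are copies of the star transposition graph on a bounded number of distinct symbols.
As in many constructions of Gray codes, for instance~\cite{CSW,GMN}, the cells are glued along a spanning tree.

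The main difficulty lies in the strings that belong to no cell.
Such a string has few distinct symbols in the relevant places, but it can be changed in many ways to make it more varied, and each result arises in only few ways.
We use this expansion to cover these strings by paths whose ends lie in cells and are sparse there.
Each end upsets the balance between the two partition classes of its cell.
We carry this defect to a 7-cycle, where it can be cancelled.
The nearest 7-cycle may be far away, since it needs three different symbols around a vertex of degree at least three.
We therefore fetch such symbols from places where they leave a trace.
The routes can then be run backwards, which shows that no cell lies on many of them.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} collects the tools that we need.
Section~\ref{sec:glue} proves a general gluing lemma.
We apply it in Sections~\ref{sec:small} and~\ref{sec:large} to prove Theorems~\ref{thm:small} and~\ref{thm:large}, respectively.
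Section~\ref{sec:open} lists some open questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Moves and odd cycles}

We refer to the vertices of~$T$ as \emph{positions}, and to an edge of $G(T,\ba)$ as a \emph{move along} the corresponding edge of~$T$.
The symbols on a connected set of positions can be permuted arbitrarily by moves inside that set.

If $T$ is the star with center~1 and three leaves, then
\[ 2113,\ 1213,\ 3211,\ 1231,\ 2131,\ 1132,\ 3112 \]
is a 7-cycle in $G(T,(2,1,1))$, as observed in~\cite{GMM}.
By symmetry, every vertex of this graph lies on a 7-cycle.
Hence, whenever a position and three of its neighbors hold symbols $b,b,c,c'$ in some order, with $b,c,c'$ distinct, we can traverse a 7-cycle by moves among these four positions.

\subsection{Path covers}

A bipartite graph is \emph{$t$-laceable} if the following holds for all $1\leq s\leq t$.
For any distinct vertices $u_1,v_1,\ldots,u_s,v_s$ such that $u_i$ and~$v_i$ lie in different partition classes for each~$i$, there are disjoint paths from $u_i$ to~$v_i$, $i\in[s]$, that cover all vertices.
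The next statement is a special case of a theorem of Gregor and Dvo\v{r}\'ak.

\begin{lemma}[\cite{GD}]
\label{lem:cube}
The hypercube~$Q_K$ is $t$-laceable if $K>2t$.
\end{lemma}

Let $S_K$ denote the graph on all permutations of $K$ distinct symbols, with an edge for each swap of the first entry with another entry.
Its partition classes are given by parity.
Path covers in related graphs are studied in~\cite{Cole}.
We derive what we need by Tchuente's method of fixing one position.

\begin{lemma}
\label{lem:star}
For every~$t$ and all sufficiently large~$K$, the graph~$S_K$ is $t$-laceable.
\end{lemma}

\begin{proof}
We call the vertices $u_i,v_i$ \emph{terminals}.
A terminal is \emph{isolated} if it differs from every other terminal in each of the positions $2,\ldots,K$.
We show by induction on~$b$ that for all~$t$, and all $K$ large in terms of $b$ and~$t$, the paths exist if at most $b$ terminals are not isolated.
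The lemma is the case $b=2t$.

Choose a position $j\geq 2$ in which the non-isolated terminals, if there are any, do not all agree.
Fixing the symbol at position~$j$ splits~$S_K$ into $K$ copies of~$S_{K-1}$, called \emph{blocks}.
Some block contains no terminal, as $K>2t$.
The first path will start in the block of~$u_1$, pass through all blocks without terminals, and end in the block of~$v_1$.
For $i\geq 2$, the $i$th path will use only the one or two blocks containing $u_i$ and~$v_i$.

For each change of blocks we choose an edge~$ww'$, where $w$ has the parity of~$v_i$ and $w'$ that of~$u_i$.
This cuts the paths into pieces whose ends have opposite parity.
The blocks with terminals contain at most $4t$ ends of pieces in total.
We choose the edges one by one, so that outside of the positions $1$ and~$j$, the vertex~$w$ disagrees everywhere with all those of these $4t$ ends that are already fixed.
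This is possible for the following reason.
The entries $w_1$ and~$w_j$ are prescribed, and the other $K-2$ symbols must be assigned to the other positions.
At most $4t$ symbols are forbidden at each position, and each symbol is forbidden at no more than $4t$ positions.
For $K\geq 8t+4$ an assignment exists by Hall's theorem, and its parity can be changed by swapping two suitable entries.

A block with only one piece is covered by Theorem~\ref{thm:tch}.
This applies to all blocks without terminals, and to all blocks if every terminal is isolated.
Otherwise, each block contains at most $t+1$ pieces, and at most $b-1$ of their ends are not isolated in the block.
So the induction hypothesis applies.
\end{proof}

\subsection{Spanning trees and matrices}

We also use the following two classical results.

\begin{lemma}[Win \cite{Win}]
\label{lem:win}
Let $\Gamma$ be a connected graph and $D\geq 1$ an integer.
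If $\Gamma-S$ has at most $D|S|+2$ components for every vertex set~$S$, then $\Gamma$ has a spanning tree of maximum degree at most $D+2$.
\end{lemma}

\begin{lemma}[Ryser \cite{Rys}]
\label{lem:ryser}
Any two $0/1$-matrices with the same row and column sums are connected by a sequence of interchanges, each of which replaces a submatrix
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ or vice versa.
\end{lemma}

\section{A gluing lemma}
\label{sec:glue}

Let $G$ be a graph whose vertex set is partitioned into \emph{parts} of two kinds, \emph{cells} and \emph{fragments}.
Each cell induces a connected bipartite graph, and the \emph{sign} $\chi(v)\in\{+1,-1\}$ indicates the partition class of a vertex~$v$ in its cell.
We write $H$ for the subgraph of~$G$ induced by the union of the cells.
We write $\Gamma$ for the graph on the cells in which two cells are adjacent if an edge of~$H$ joins them.

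Each fragment is a single vertex or induces a Hamilton-laceable bipartite graph.
It has two \emph{sides}, which are its two partition classes or, for a single vertex, two copies of that vertex.
The fragments are linearly ordered.

An \emph{escape walk} from a side starts at a vertex of that side.
It is either a single edge to a later fragment, or an edge to~$H$ followed by a walk in~$H$ that traverses a 7-cycle.
It \emph{hits} the parts that contain one of its vertices other than the first.

\begin{lemma}
\label{lem:glue}
Let $D\geq 1$ be an integer and $t:=2D+50$.
Suppose that the following conditions hold.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=9mm]
\item Every cell is $t$-laceable, and $H$ contains a 7-cycle.
\item For every edge~$uv$ between two cells and each $\sigma\in\{+1,-1\}$, there is a matching of $5t$ edges~$u'v'$ between the same two cells with $\chi(u')=\sigma\chi(u)$ and $\chi(v')=\sigma\chi(v)$.
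\item The edges of~$\Gamma$ have non-negative weights such that the total weight at each cell is at most~$D$, and every non-trivial cut has weight at least~$1$.
\item From each side we can choose an escape walk at random so that, for every part, the expected number of these walks that hit it is at most~$1/4$.
\end{enumerate}
Then any two distinct vertices $x,y$ that do not lie in a common fragment are joined by a Hamilton path of~$G$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Disjoint escapes.}
Let $\cZ$ be a maximal family of 7-cycles in~$H$ no two of which meet a common cell.
A \emph{target} is a fragment, or a cell that meets a cycle of~$\cZ$.
By maximality, every escape walk hits a target.
Let $X$ and~$Y$ be the parts containing $x$ and~$y$.
Each random walk from~(D) hits neither of them with probability at least~$1/2$.
We condition each walk on this event.
Then every part is hit by at most $1/2$ walks in expectation.

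Consider the digraph whose nodes are the sides and the parts other than $X$ and~$Y$.
It has an arc from each side to every cell and every later fragment that is adjacent to this side in~$G$.
It also has arcs in both directions along the edges of~$\Gamma$.
Our random walks yield a random directed path from each side to a target, and each node lies on at most one of these paths in expectation.
So every set of nodes that separates the sides from the targets is at least as large as the set of sides.
By Menger's theorem there are disjoint directed paths from all sides to targets.

The first arc of each path gives an edge of~$G$, the \emph{exit edge} of the side.
No part receives two exit edges, and $X$ and~$Y$ receive none.
The cells that receive an exit edge are joined to targets by disjoint paths in~$\Gamma$.

\textbf{Step 2: Covering the fragments.}
We process the fragments in order and discard some exit edges.
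An \emph{entry} of a fragment~$F$ is a vertex of~$F$ that is~$x$, $y$, or the head of a retained exit edge.
There is at most one entry.
If there is none, we retain both exit edges of~$F$ and join their tails by a Hamilton path of~$F$.
Otherwise we discard the exit edge of a side containing the entry, and we join the entry to the tail of the other exit edge by a Hamilton path of~$F$.

This creates no cycle, because the last fragment on a cycle would receive two exit edges.
If $x$ or~$y$ lies in a fragment, then the path starting there visits later and later fragments and ends in a cell.
Now add an auxiliary edge~$xy$.
We obtain disjoint paths that cover all fragments and the auxiliary edge, and that meet~$H$ exactly in their two ends.
We call such paths \emph{links}.
Let $U$ be the set of their ends.
Each cell contains at most two vertices of~$U$.

\textbf{Step 3: Balancing the cells.}
By~(C), the graph~$\Gamma$ is connected, and if $\Gamma-S$ has at least two components, then it has at most $D|S|$.
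So Lemma~\ref{lem:win} gives a spanning tree~$\Theta$ of~$\Gamma$ with maximum degree at most $D+2$.

For each $u\in U$ we form a closed walk~$O_u$ of odd length in~$H$.
It starts at~$u$, follows the path from Step~1 to a target, goes around the cycle of~$\cZ$ that meets the target, and returns the same way.
If $u\in\{x,y\}$, we use any path in~$\Gamma$ to a target.
A \emph{crossing} is a step of a walk between two different cells.
Each cell lies on at most three of the paths, and each of them accounts for at most four crossings at the cell.
Each cell meets at most one cycle of~$\cZ$, and this cycle is used by at most $7+2$ of the walks.
Hence the walks~$O_u$ have at most $12+9\cdot 7=75$ crossings at any cell.

Split~$U$ into pairs so that the total length of the paths in~$\Theta$ between the cells of paired vertices is minimal.
Then these paths are edge-disjoint.
For each pair~$u,v$, follow its path by a walk in~$H$ from $u$ to~$v$, and prepend~$O_u$ if the length is even.
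This gives a walk $u=w_0,\ldots,w_\ell=v$ with $\ell$ odd.
For each crossing $w_iw_{i+1}$ we request a new link, namely an edge between the same two cells whose ends have the signs $(-1)^{i+1}\chi(w_i)$ and $(-1)^{i+1}\chi(w_{i+1})$.

For a cell~$A$, let $\chi_A$ be equal to~$\chi$ on~$A$ and to~$0$ elsewhere.
A step that is not a crossing satisfies $\chi_A(w_i)+\chi_A(w_{i+1})=0$.
So the signs of the ends in~$A$ requested for this walk add up to
\[ \sum_{i=0}^{\ell-1}(-1)^{i+1}\bigl(\chi_A(w_i)+\chi_A(w_{i+1})\bigr)=-\chi_A(u)-\chi_A(v). \]
Therefore, in each cell the signs of all old and requested ends add up to zero.

For each edge of~$\Theta$ we request two more links, one for each value of~$\sigma$ in~(B).
This preserves the balance.
Each cell now has at most $2+75+3(D+2)\leq 2t$ ends.
By~(B), we can choose the requested links greedily so that all ends are distinct.

\textbf{Step 4: Forming a single cycle.}
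We use Kotzig's argument for Euler tours with forbidden transitions~\cite{Kot}.
In each cell, match the positive ends with the negative ends.
Together with the links, the matched pairs form disjoint circuits, and we choose the matchings so that the number of circuits is minimal.
If two pairs in the same cell lay on different circuits, then exchanging their negative ends would merge the circuits.
So each cell meets only one circuit.
There are links along all edges of~$\Theta$, and hence there is a single circuit, which meets every cell.
By~(A), we can replace the pairs in each cell by disjoint paths that cover the cell.
Deleting the auxiliary edge leaves a Hamilton path from $x$ to~$y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}
\label{sec:small}

We apply Lemma~\ref{lem:glue} to $G:=G(T,\ba)$ with $D:=3$ and $t:=56$.
Choose $K>2t$ such that
\begin{equation}
\label{eq:K}
12/\gamma+1+4d\leq 2^{d-K-2}\quad\text{for all } d\geq 2K,
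\end{equation}
and put $L:=2K$.
In this section, the constants hidden in $O(\cdot)$ depend only on~$\gamma$.
We choose $R$ large in terms of~$\gamma$, and then $C_1$ large in terms of $\gamma$ and~$R$.
We use the hypothesis on~$\ba$ in the following form.
\begin{equation}
\label{eq:tail}
\text{For any set of at most $C_1$ symbols, at least $\gamma n$ positions hold a symbol outside the set.}
\end{equation}

By passing to a spanning tree we may assume that $T$ is a tree, with a root~$r$ that has three children $q_1,q_2,q_3$, and possibly more.
We write $\Delta:=\Delta(T)\leq n/C_1$.

\subsection{Dominoes, cubes and cells}

Going from the root downwards, match every position that is still unmatched and has a child with one of its children.
We call the matched pairs \emph{dominoes}.
The unmatched positions are leaves of~$T$, which we call \emph{free leaves}.
A \emph{site} is a domino or a free leaf.
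Contracting the dominoes turns~$T$ into a rooted tree on the sites.
Every site other than the root is joined to a domino, its parent, by its \emph{parent edge}.

Let $W$ be the set of positions in dominoes, and let $m$ be the number of dominoes.
Then $m\geq n/(2\Delta)\geq C_1/2$.
We order the dominoes as $B_1,\ldots,B_m$, with parents before children, starting with those that contain one of $r,q_1,q_2,q_3$.

In a string~$x$, a domino is \emph{pure} if its two symbols are equal, and \emph{mixed} otherwise.
The number of mixed dominoes is the \emph{dimension}~$d(x)$.
The strings obtained from~$x$ by moves inside dominoes form a copy of~$Q_{d(x)}$, the \emph{cube} of~$x$.
A cube is described by the \emph{content} of each site, that is, the multiset of its symbols.
A move along a parent edge takes us to another cube, by exchanging a symbol of a site with a different symbol of its parent.
Every such exchange is possible from some vertex of the cube.

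A cube is \emph{high} if its dimension is at least~$L$.
We split each high cube into cells isomorphic to~$Q_K$, by allowing only moves inside its first $K$ mixed dominoes.
Every string of dimension less than~$L$ is a fragment of its own.
We order the fragments by increasing dimension.

The cells are $t$-laceable by Lemma~\ref{lem:cube}.
Placing $1,1,2,3$ on $r,q_1,q_2,q_3$, and $2L$ further distinct symbols on $L$ other dominoes, yields a 7-cycle in~$H$.
So (A) holds.

To check~(B), consider a move~$uv$ along an edge~$f$ between two cells.
The first $K-2$ mixed dominoes that do not meet~$f$ are among the first $K$ mixed dominoes of both $u$ and~$v$.
Flipping any subset of them in both strings gives a matching of $2^{K-2}$ edges between the two cells, half of them for each value of~$\sigma$.

\subsection{Connecting the cells}

Let $\cQ$ be the graph on the high cubes in which two cubes are adjacent if a move joins them.
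Its degrees are at most~$4n$.
A \emph{pure symbol} of a cube is a symbol that fills one of its pure dominoes.
A high cube is \emph{rich} if it has at most three pure symbols.

\begin{lemma}
\label{lem:climb}
For every high cube with at least two pure symbols we can select a neighbor in~$\cQ$ such that the following holds.
Following the selections always leads to a cube with at most one pure symbol, and a cube of dimension~$d$ is selected at most $4d$ times.
\end{lemma}

\begin{proof}
If there are two pure symbols, then there is a pure domino $B\neq B_1$, say with symbol~$c$, whose parent is not pure with symbol~$c$.
Exchange one~$c$ in~$B$ with a different symbol of the parent.
This makes~$B$ mixed.
Either the dimension increases, or it stays the same and the parent becomes pure, in which case the sum of the indices of the mixed dominoes increases.
So the process terminates.
Given the new cube, there are at most $d$ choices for~$B$, and at most four exchanges along its parent edge.
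\end{proof}

\begin{lemma}
\label{lem:rich}
Any two high cubes with at most one pure symbol are joined by a path in~$\cQ$ that consists of rich cubes.
\end{lemma}

\begin{proof}
Suppose that $c$ is the only pure symbol and some site does not contain~$c$.
Take a shortest path of sites from a pure domino to a site without~$c$.
Its interior sites are mixed dominoes containing~$c$.
One exchange turns adjacent contents $\{c,c\},\{c,p\}$ into $\{c,p\},\{c,c\}$, so we can slide the pure content along the path.
At the end we exchange one of its symbols with a symbol of the site without~$c$.
This increases the dimension and creates no other pure symbol.
By repeating this we reach a \emph{final} cube, in which there is no pure domino, or every site contains the only pure symbol.

It remains to connect any two final cubes, all of which have dimension at least $\min\{m,\gamma n\}\geq L+3$, as we will see.
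Two adjacent dominoes can swap their contents by at most two exchanges.
So we can permute the contents of the dominoes arbitrarily, while creating at most two additional pure dominoes at any time.

There are $n-m\geq n/2$ sites.
If $a_1>n-m$, then in a final cube every site contains the symbol~1, and the dimension is $n-a_1\geq\gamma n$.
Any two final cubes then differ by a permutation of the contents of the dominoes, and we are done.

If $a_1\leq n-m$, then the final cubes are those of dimension~$m$.
Their incidence matrices between sites and symbols are exactly the $0/1$-matrices with certain row and column sums.
By Lemma~\ref{lem:ryser}, it is enough to realize an exchange of symbols between two arbitrary sites that leads from one final cube to another.
If one of the sites is a domino, we permute the contents of the dominoes so that the two contents become adjacent, make the exchange, and permute back.
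If both sites are free leaves $u$ and~$v$, we take the content of some domino to $u$, then to~$v$, and then to~$u$ again.
With one exchange at each stop, skipped if the symbols are equal, we swap the symbols of $u$ and~$v$ and restore the content.
At most three dominoes are pure at any time.
\end{proof}

\begin{lemma}
\label{lem:squares}
If $QQ'$ is an edge of~$\cQ$ and $Q$ is rich, then $\cQ$ contains at least $\gamma n/3$ edge-disjoint paths from $Q$ to~$Q'$.
\end{lemma}

\begin{proof}
By~\eqref{eq:tail}, at least $\gamma n/2$ sites contain a symbol that is not a pure symbol of~$Q$.
Each of them is a mixed domino, or a free leaf whose symbol differs from some symbol of its parent.
So there are at least $\gamma n/2-1$ parent edges~$g$ along which an exchange is possible in~$Q$.
Discard those that meet one of the two sites in which $Q$ and~$Q'$ differ.
If $Q$ has dimension at most $L+3$, then also discard those that meet a mixed domino of~$Q$.
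This discards $O(\Delta)$ edges, so at least $\gamma n/3$ remain.

For each remaining~$g$, make the same exchange along~$g$ in $Q$ and in~$Q'$, and call the results $Q_g$ and~$Q'_g$.
If $Q$ has dimension at least $L+4$, then they are high because each exchange lowers the dimension by at most two.
Otherwise they are high because the exchange along~$g$ does not affect any mixed domino.
The paths $Q,Q_g,Q'_g,Q'$ are internally disjoint, since the sites in which an interior cube differs from~$Q$ determine~$g$.
\end{proof}

We now verify~(C).
Give each edge of~$\cQ$ the weight $3/(\gamma n)$, and add~$1$ for each selection made in Lemma~\ref{lem:climb}.
A cut of weight less than~$1$ contains no selected edge, and by Lemma~\ref{lem:squares} it contains no edge at a rich cube.
By Lemmas~\ref{lem:climb} and~\ref{lem:rich}, such a cut is trivial.
The total weight at a cube of dimension~$d$ is at most $12/\gamma+1+4d$.

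The moves between a cube of dimension~$d$ and an adjacent cube form a matching with at least $2^{d-2}$ edges.
We spread the weight of each edge of~$\cQ$ evenly over this matching, which defines weights on~$\Gamma$.
A cell receives at most a fraction $2^{K-d+2}$ of the weight at its cube, so it receives at most~$1$ by~\eqref{eq:K}.
Finally, the cells of each cube span a copy of~$Q_{d-K}$ in~$\Gamma$, and we add weight~$1$ along a Hamilton path of this copy.
Now the total weight at each cell is at most~$3$.
Every non-trivial cut of~$\Gamma$ splits a cube or comes from a non-trivial cut of~$\cQ$, so it has weight at least~$1$.

\subsection{Escape walks}

Suppose that the first domino containing the symbol~$c$ is pure and different from~$B_1$.
To \emph{lift}~$c$ means to make the move along the parent edge of this domino.
Afterwards the domino and its parent are both mixed, since the parent did not contain~$c$.
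So lifting increases the dimension by one or two, and all mixed dominoes stay mixed.

The next lemma provides the part of an escape walk that lies in~$H$.

\begin{lemma}
\label{lem:route}
For every string~$y$ with $d(y)\in\{L,L+1\}$ we can choose at random a walk in~$H$ that starts at~$y$ and traverses a 7-cycle, so that each vertex is visited by $O(1)$ of these walks in expectation.
\end{lemma}

\begin{proof}
The \emph{core} consists of the first $5L$ dominoes together with $q_1,q_2,q_3$.
It is a connected set of $O(1)$ positions, so we can rearrange its symbols arbitrarily.
To \emph{fetch} a symbol from a position of~$W$ outside the core means the following.
We move it along the path towards~$r$ until it is adjacent to the core.
We then rearrange the core if necessary, and exchange the symbol with a symbol of our choice from the core.

The walk from~$y$ is a sequence of at most $2L+6$ operations.
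We first create $L$ mixed dominoes that cannot be lost, and we then bring two new symbols $c,c'$ into the core.
When fetching~$c'$, we do not choose~$c$ as the symbol that leaves the core.

\textbf{Case 1: At least $15L$ symbols occur on~$W$ in~$y$.}
A symbol is \emph{clean} if it occurs on~$W$, but neither in the core nor in a mixed domino.
At most $12L+5$ symbols occur in the core or in a mixed domino.
So we can take the first $2L+2$ clean symbols $c_1,\ldots,c_{2L+2}$, in the order of the first dominoes $Z_1,\ldots,Z_{2L+2}$ that contain them.
The core and the dominoes up to~$Z_{2L+2}$ contain $O(1)$ distinct symbols, and the whole walk changes only these positions.

We lift $c_{L+3},\ldots,c_{2L+2}$, in this order.
This is possible because each lift changes only its own domino and an earlier one.
Afterwards the $L$ dominoes $Z_{L+3},\ldots,Z_{2L+2}$ are mixed.
They will not be changed again, so the walk stays in~$H$.
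Each lift changes at most one of $Z_1,\ldots,Z_{L+2}$.
So two of these, say $Z_i$ and~$Z_j$ with $i<j$, are unchanged, and they are still the first dominoes containing $c:=c_i$ and $c':=c_j$.
We fetch~$c$ from the upper position of~$Z_i$, and then $c'$ from the upper position of~$Z_j$.
The first fetch changes only the core and dominoes up to~$Z_i$.

We claim that a vertex~$z$ visited during one of these operations determines the starting point of the operation up to $O(1)$ possibilities.
For a lift, the edge that was used is the parent edge of one of the at most $3L+1$ mixed dominoes.
For a fetch, read~$z$ starting with the core and continuing with the other dominoes in order.
The travelling symbol is among the first $O(1)$ distinct symbols that we see.
Its first two occurrences are the travelling copy and the copy left behind in $Z_i$ or~$Z_j$.
They determine the path travelled so far, and hence the starting point up to the arrangement of the core.

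\textbf{Case 2: Fewer than $15L$ symbols occur on~$W$ in~$y$.}
Let $W^+$ be the union of~$W$ and the core.
To \emph{import} a symbol, we consider the free leaves whose symbol does not occur on~$W^+$ and whose neighbor in~$T$ holds a symbol that occurs at least twice on~$W^+$.
We choose one of them uniformly at random and make the move along its parent edge.
Throughout the walk, $W^+$ holds $O(1)$ distinct symbols.
So by~\eqref{eq:tail} there are at least $\gamma n-O(\Delta)\geq\gamma n/2$ choices.
An import does not lower the dimension.
The imported symbol occurs exactly once on~$W^+$, and this remains true after later imports.

We start with $2L+3$ imports.
From then on, however the symbols on~$W^+$ are arranged, at least $2L$ of the imported symbols lie on~$W$.
They lie in mixed dominoes, so the walk stays in~$H$.
We then perform the following operation twice: import a symbol, and fetch it unless it is already in the core.
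Let $c$ and~$c'$ be these two symbols.

A vertex~$z$ visited during one of these operations, together with the chosen leaf, determines the starting point of the operation up to $O(1)$ possibilities.
Indeed, the travelling symbol is one of the $O(1)$ symbols that occur exactly once on~$W^+$, and the leaf tells us where it started.
There are at most $n$ leaves, and each is chosen with probability at most $2/(\gamma n)$, whatever happened before.

\textbf{The last operation.}
In both cases the core now contains $c$ and~$c'$ exactly once.
In~$y$ it contained at least $4L-1$ pure dominoes, and each of the at most $2L+5$ operations removed at most one symbol from it.
So some symbol~$b$ still occurs twice in the core.
We rearrange the core so that $r,q_1,q_2,q_3$ hold $b,b,c,c'$, and we traverse a 7-cycle.
This operation changes only the core, so any vertex on it again determines its starting point up to $O(1)$ possibilities.

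Suppose now that every vertex is the starting point of the $i$th operation for at most $M$ walks in expectation.
By the bounds above, every vertex is then visited during the $i$th operation by $O(M)$ walks in expectation.
This holds with $M=1$ for $i=1$, and there are $O(1)$ operations.
The lemma follows.
\end{proof}

We are ready to verify~(D).
Let $x$ be a string with $d(x)<L$.
For each of its two sides we choose the first edge~$xy$ of the escape walk as follows.

Suppose first that at least $R$ symbols occur on~$W$ in~$x$.
At least $R-2L-1\geq R/2$ of them can be lifted, and we lift one of these uniformly at random.
The edge of~$T$ that is used is the parent edge of a mixed domino of~$y$.
So a given~$y$ arises in this way from at most $L+1$ strings~$x$.

Suppose next that fewer than $R$ symbols occur on~$W$.
By~\eqref{eq:tail}, at least $\gamma n$ free leaves hold a symbol that does not occur on~$W$.
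At least $\gamma n-2L\Delta\geq\gamma n/2$ of them have a pure parent.
We choose one of these uniformly at random and make the move along its parent edge, which increases the dimension by one.
The leaf is adjacent to a mixed domino of~$y$.
So a given~$y$ arises in this way from at most $2(L+1)\Delta$ strings~$x$.

In both cases $d(x)<d(y)\leq L+1$.
Every vertex~$y$ is the second vertex of at most $\eta=O(1/R+1/C_1)$ escape walks in expectation.
If $d(y)<L$, then $y$ is a later fragment and the walk ends.
Otherwise we continue with an independent copy of the walk from Lemma~\ref{lem:route}.
In expectation, each fragment is hit by at most $\eta$ walks, and each cell by $2^K\cdot O(\eta)$ walks.
Both numbers are at most~$1/4$ if $R$ and~$C_1$ are large enough.

Thus (A)--(D) hold.
As all fragments are single vertices, Lemma~\ref{lem:glue} shows that $G$ is Hamilton-connected.
This proves Theorem~\ref{thm:small}.
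\qed

\section{Proof of Theorem~\ref{thm:large}}
\label{sec:large}

We may assume that $T$ is a tree with a position~$r$ of degree $\Delta\geq\delta n$.
We apply Lemma~\ref{lem:glue} with $D:=\lceil 4/\delta\rceil$ and $t:=2D+50$.
By Lemma~\ref{lem:star} we can choose $K\geq 4$ such that $S_{K+1}$ is $t$-laceable and $K!\geq 10t$.
We choose $R$ large in terms of~$K$, put $N:=(R+1)^K$, and finally choose $C_2$ large in terms of all these constants.
Then $a_1/\Delta\leq 1/(\delta C_2)$ is as small as we like, and $\Delta$ and~$k$ are as large as we like.

\subsection{Cells and fragments}

Let $x\neq y$ be the two strings that we want to join.
They differ in some position $p\neq r$.
Choose disjoint $K$-tuples $P,P_1,\ldots,P_N$ of neighbors of~$r$ that avoid~$p$.
Let $W$ be the set of all their positions, and put $P^+:=P\cup\{r\}$.
For a string~$z$ and $i\in[N]$, let $\ell_i(z)$ be the largest $\ell\leq K$ such that the first $\ell$ symbols on~$P_i$ are distinct and do not occur on~$P$.
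We define the part containing~$z$ as follows.
\begin{itemize}[leftmargin=6mm]
\item If the symbols on~$P^+$ are distinct, then the strings obtained by permuting them form a cell.
\item Suppose that some symbol is repeated on~$P$, that $\ell_i(z)=K$ for some~$i$, and that for the least such~$i$ the symbol~$z_r$ occurs neither on~$P$ nor on~$P_i$.
Then the strings obtained by permuting the symbols on $P_i\cup\{r\}$ form a \emph{large fragment}.
All of them satisfy the same conditions with the same~$i$.
\item Otherwise $z$ is a fragment of its own, which we call \emph{small}.
\end{itemize}
Cells and large fragments induce copies of~$S_{K+1}$.
The strings $x$ and~$y$ lie in different parts, since $x_p\neq y_p$.

We order the fragments by the number of distinct symbols on~$P$.
Among those with the same number, small fragments come before large ones.
The small ones are ordered further by increasing $\sum_i\ell_i(z)$, and if this sum is equal, then those for which $z_r$ occurs on~$W$ come first.

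Placing $1,1,2,3$ on $r$ and three of its neighbors outside~$P$, and $K$ further distinct symbols on~$P$, yields a 7-cycle in~$H$.
So (A) holds.

A move~$uv$ between two cells uses an edge~$f$ with at most one end in~$P^+$.
Take $K$ positions of~$P^+$ that are not ends of~$f$, and permute their symbols in the same way in $u$ and~$v$.
This gives a matching of $K!$ edges between the two cells, half of them for each value of~$\sigma$.
So (B) holds.

\subsection{Connecting the cells}

A cell is described by the symbols at the positions outside~$P^+$, which determine the set~$S$ of the $K+1$ symbols on~$P^+$.
A \emph{port} is a position outside~$P^+$ with a neighbor in~$P^+$.
An edge of~$\Gamma$ either swaps two symbols along an edge of $T-P^+$, or exchanges a symbol of~$S$ with a symbol not in~$S$ that is located at a port.
In particular, the degrees in~$\Gamma$ are at most $(K+1)n$.

We first show that $\Gamma$ is connected.
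Consider two ports $u$ and~$v$ that hold different symbols.
If neither symbol is in~$S$, then three exchanges, at $u$, $v$ and~$u$, swap the two symbols and restore~$S$.
Otherwise we first remove these symbols from~$S$, by exchanging them with new symbols at other neighbors of~$r$, and we undo these exchanges afterwards.
Every component of $T-P^+$ contains a port, so we can permute the symbols outside~$P^+$ arbitrarily.
We can therefore also bring any symbol not in~$S$ to a port and exchange it with any symbol of~$S$.
Hence $\Gamma$ is connected.

Now let $AA'$ be an edge of~$\Gamma$, given by a move along~$f$, and let $S$ and~$S'$ be the sets of the two cells.
Choose a symbol $s\in S\cap S'$, and a neighbor~$v$ of~$r$ outside~$P$ that is not an end of~$f$ and holds a symbol outside $S\cup S'$.
There are at least $K$ choices for~$s$, and at least $\Delta-2-(K+2)a_1\geq\Delta/2$ choices for~$v$.
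Exchanging~$s$ with the symbol at~$v$ turns $A$ and~$A'$ into two adjacent cells.
This gives at least $K\Delta/2$ internally disjoint paths of length three from $A$ to~$A'$.

Consequently, every non-trivial cut of~$\Gamma$ has at least $K\Delta/2$ edges.
With the weight $2/(K\Delta)$ on each edge, the total weight at a cell is at most $2(K+1)n/(K\Delta)\leq D$.
So (C) holds.

\subsection{Escape walks}

We choose the first edge~$zz'$ of an escape walk in one of three ways.
The \emph{load} of a vertex is the expected number of escape walks that have it as their second vertex.

\textbf{Type 1: From a side of a large fragment.}
Choose $z$ uniformly from the side, and swap~$z_r$ with the symbol at the first position of~$P$ whose symbol is repeated on~$P$.
The result~$z'$ has more distinct symbols on~$P$, and $z'_r$ occurs on~$P$.
So $z'$ is a later fragment, and it is small.
Each~$z'$ arises from at most $K$ strings~$z$, so this type contributes at most $2K/(K+1)!\leq 1/8$ to its load.

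\textbf{Type 2: From a small fragment~$z$ such that $z_r$ occurs on~$W$.}
Choose uniformly a neighbor~$v$ of~$r$ whose symbol does not occur on~$W$, and swap $z_r$ and~$z_v$.
There are at least $\Delta-|W|a_1\geq\Delta/2$ choices.
The result~$z'$ agrees with~$z$ on~$W$, and $z'_r$ does not occur on~$W$.
So it lies in a cell or in a later fragment.
As $z'_v$ occurs on~$W$, each~$z'$ arises from at most $|W|a_1$ strings~$z$.
Counting both sides, this type contributes at most $4|W|a_1/\Delta$ to the load.

\textbf{Type 3: From a small fragment~$z$ such that $z_r$ does not occur on~$W$.}
Since $z$ is small, some symbol is repeated on~$P$, and $\ell_i(z)<K$ for all~$i$.
Let $n_j(z)$ be the number of indices~$i$ with $\ell_i(z)\geq j$.
We have $n_0(z)=(R+1)^K$ and $n_K(z)=0$.
So there is a least $j<K$ with $n_j(z)+1\geq(R+1)(n_{j+1}(z)+1)$, that is,
\[ n_j(z)-n_{j+1}(z)\geq R\,(n_{j+1}(z)+1). \]
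Choose uniformly an index~$i$ with $\ell_i(z)=j$, and swap~$z_r$ with the $(j+1)$st symbol on~$P_i$.
This increases~$\ell_i$ and changes neither $P$ nor the other tuples, so $z'$ lies in a later fragment.
Given $z'$ and~$j$, there are at most $n_{j+1}(z')=n_{j+1}(z)+1$ possibilities for~$i$.
Each of them was chosen with probability at most $1/(R\,n_{j+1}(z'))$.
So this type contributes at most $2K/R$ to the load.

In total, each fragment is hit by at most
\[ \frac18+(K+1)!\,\Bigl(\frac{4|W|a_1}{\Delta}+\frac{2K}{R}\Bigr)\leq\frac14 \]
walks in expectation.

It remains to continue the walks that enter~$H$.
They are of type~2.
The symbols on~$P$ are then distinct, and as $z$ is not in a cell, the symbol $c:=z_r$ occurs on~$P$.
So $z'$ holds~$c$ both on~$P$ and at~$v$.
We move~$c$ from $P$ to~$r$, staying in the same cell.
We then choose uniformly a neighbor~$w$ of~$r$ whose symbol~$e$ does not occur on~$P^+$, and a neighbor~$w'$ whose symbol~$e'$ differs from~$e$ and does not occur on~$P^+$.
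There are at least $\Delta/2$ choices for each.
After the move along~$rw$, the positions $r,v,w,w'$ hold $e,c,c,e'$, and none of these symbols occurs on~$P$.
So we can traverse a 7-cycle in~$H$ by moves among these four positions.

Such a walk is determined by $(z,v,w,w')$.
It has probability at most $8/\Delta^3$, and it changes only the $K+4$ positions in $P^+\cup\{v,w,w'\}$.
Suppose that it visits a given vertex~$u$ of~$H$.
The symbol~$c$ occurs twice on these $K+4$ positions, but the symbols of~$u$ on~$P^+$ are distinct.
So in~$u$, one of $v,w,w'$ holds the same symbol as another of these positions.
This leaves at most $3(K+3)a_1\Delta^2$ triples $(v,w,w')$, and at most $(K+4)!$ strings~$z$ for each of them.
Counting both sides and all $(K+1)!$ vertices of a cell, we see that each cell is hit by at most
\[ 48\,(K+3)\,(K+4)!\,(K+1)!\,\frac{a_1}{\Delta}\leq\frac14 \]
walks in expectation.

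Thus (D) holds, and Lemma~\ref{lem:glue} gives a Hamilton path from $x$ to~$y$.
This proves Theorem~\ref{thm:large}, and with it Theorem~\ref{thm:main}.
\qed

\section{Open questions}
\label{sec:open}

\begin{itemize}[leftmargin=6mm]
\item
What is the best constant in Theorem~\ref{thm:main}?
Our proof needs a large expansion factor at each step of an escape walk, so it cannot come close to $a_1=n/2$.
Is the star asymptotically the worst tree with a vertex of degree at least three, so that $2\leq a_1\leq(1/2-o(1))n$ is enough?
For equally frequent symbols, is $k\geq 3$ enough in Corollary~\ref{cor:trees}?

\item
Apart from paths, the only connected graphs not covered by Theorem~\ref{thm:main} are cycles.
Theorem~\ref{thm:sta} applies to them when two frequencies are odd.
What happens for a cycle when exactly one frequency is odd?

\item
For trees of bounded degree, how far can the bound~$\gamma n$ in Theorem~\ref{thm:small} be lowered?
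The example in the introduction shows that it cannot be replaced by a constant.

\item
Our construction makes global choices through the theorems of Menger and Win.
Can such Gray codes be generated with delay and memory polynomial in~$n$?
\end{itemize}

\end{document}
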